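\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\proof}{\noindent {\bf Proof:}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newtheorem{definition}{Definition}[section]

\newcommand{\reals}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\conv}{\mathop{\rm conv}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A Random Tilting Approach to\\ Optimal Weak $\eps$-Nets without Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weak $\eps$-net for a probability measure on $\reals^d$ is a finite set that meets every convex set of measure at least $\eps$. The size of such nets must grow with $d$. Adiprasito, B\'ar\'any, Mustafa and Terpai (2020) showed that this growth disappears if the measure lives on the unit ball and the net need only come within distance $\delta$ of each set. In their bound and its later refinements, the exponent of $1/\eps$ is of order $1/\delta^2$.
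We show that the optimal size is $\eps^{-\Theta(1/\delta)}$. The net consists of the means of independent random exponential tilts of the measure, and a matching lower bound comes from the discrete cube.
We also deduce a dimension-free $(p,q)$-theorem whose exponent is of optimal order.
\end{abstract}


\section{Introduction} \label{sec:intro}

Weak $\eps$-nets are a basic tool of combinatorial convexity. Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK} proved that for any probability measure on $\reals^d$, all convex sets of measure at least $\eps$ can be pierced by a number of points that depends only on $\eps$ and $d$. This result is a main ingredient of the $(p,q)$-theorem of Alon and Kleitman \cite{AK}. The dependence on the dimension is unavoidable: Matou\v{s}ek \cite{Mat} showed that $e^{\Omega(\sqrt d)}$ points may be needed even for constant $\eps$.

Adiprasito, B\'ar\'any, Mustafa and Terpai \cite{ABMT} developed versions of the classical theorems of convexity in which the dimension is replaced by an error tolerance. In their weak net theorem, the measure is supported in the unit ball and the net has to come within distance $\delta$ of every convex set of measure $\eps$. They obtained nets of size $(\eps\delta)^{-O(1/\delta^2)}$ in every dimension. Har-Peled and Robson \cite{HR} improved the constants, and Ivanov \cite{Ivanov} extended the theorem to Banach spaces of nontrivial type. The optimal size was left undetermined, and all upper bounds known to us have an exponent of order at least $1/\delta^2$.

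That exponent has a natural source. The existing constructions approximate a point of a convex set by the convex hull of $r$ sample points. In general this requires $r$ of order $1/\delta^2$, and the probability that all $r$ samples fall in the set is $\eps^{r}$.

We show that the true exponent is nevertheless of order $1/\delta$. Let $N(\eps,\delta)$ be the worst-case size of a smallest net, over all dimensions and measures. Then
\begin{equation}\label{main}
\eps^{-1/(3000\,\delta)} \;\le\; N(\eps,\delta) \;\le\; \eps^{-50/\delta}
\qquad \text{for all } 0<\eps\le \tfrac1{22},\ \ 0<\delta\le\tfrac12 .
\end{equation}
The upper bound is attained by a simple randomized algorithm. It draws a Gaussian vector $\theta$, reweights the measure by an exponential tilt in the direction $\theta$, and outputs the mean. Two facts drive the analysis. First, for any convex set of measure $\eps$, a fraction $\eps^{O(1/\delta)}$ of the tilts have a mean that barely moves when we condition on the set. Second, the conditional mean is then close to the convex hull of a sample from the set of size $\eps^{-O(1/\delta)}$. In the final count we pay for the size of this sample linearly, rather than exponentially.

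Several ingredients are borrowed. The tilts are those of Eldan's stochastic localization \cite{Eldan}. The potential that we use is a R\'enyi divergence, whose derivative along the heat flow is well known in the sampling literature (e.g., \cite{CCSW}). Counting unpierced tuples goes back to \cite{ABFK}, and our lower bound is modeled on that of \cite{Mat}. The square root arises by balancing two costs, much as in Raz's protocol for the vector-in-subspace problem \cite{Raz}.

Section \ref{sec:2} defines the problem and collects two facts on exponential tilts. Section \ref{sec:3} gives the algorithm and proves the upper bound in \eqref{main}. Section \ref{sec:4} proves the lower bound and the $(p,q)$-theorem, and closes with some open questions.

{\em Notation:} We write $\inner{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm on $\reals^d$, and $B$ for the closed unit ball. The distance from $x$ to a set $C$ is $\dist(x,C)$, and $C^\delta=\{x:\dist(x,C)\le\delta\}$. The convex hull of the entries of a tuple $S$ is $\conv S$. All measures are Borel.


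\section{Model and Background} \label{sec:2}

\subsection{Weak Nets without Dimension}

\begin{definition}[Approximate weak net]
Let $\mu$ be a probability measure on $B\subset\reals^d$. A finite set $F\subset\reals^d$ is an {\bf\em $(\eps,\delta)$-net} for $\mu$ if $F\cap C^\delta\ne\emptyset$ for every closed convex set $C$ with $\mu(C)\ge\eps$. We denote by $N(\eps,\delta)$ the supremum, over all $d$ and $\mu$, of the least size of such a net.
\end{definition}

When $\mu$ is uniform on a finite set $P$, the requirement is that $F$ come within distance $\delta$ of $\conv Y$ for every $Y\subset P$ with $|Y|\ge\eps|P|$. We quote the original bound for comparison only.

\begin{theorem}[Adiprasito, B\'ar\'any, Mustafa and Terpai, 2020]
For a finite set $P\subset\reals^d$, an integer $1\le r\le|P|$ and $\eps>0$, there is a set of at most $r^r\eps^{-r}$ points that comes within distance $3.5\,\diam(P)/\sqrt r$ of $\conv Y$ for every $Y\subset P$ with $|Y|\ge\eps|P|$.
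\end{theorem}

Measuring the error relative to the diameter, rather than to the radius of an enclosing ball, changes $\delta$ by at most a factor of two. It therefore affects only the constants in \eqref{main}.

\subsection{Exponential Tilts}

For $x\in B$, $t\ge0$ and $\theta\in\reals^d$, define the weight
$$
w_x(t,\theta)=\exp\big(\inner{\theta}{x}-\tfrac t2\|x\|^2\big).
$$
For a probability measure $\rho$ on $B$, let
$$
Z_\rho=\int w_x\,d\rho(x),\qquad
m_\rho=\frac1{Z_\rho}\int x\,w_x\,d\rho(x),\qquad
\chi_\rho=\frac1{Z_\rho^2}\int w_x^2\,d\rho(x).
$$
These are functions of $(t,\theta)$. The function $\ln Z_\rho$ may be viewed as a smoothed support function of the support of $\rho$. Its gradient in $\theta$ is the {\em tilted mean} $m_\rho\in B$. The ratio $\chi_\rho\ge1$ measures how far the tilt concentrates $\rho$.

Let $\theta_t$ be a centered Gaussian vector with covariance $tI$. The Gaussian moment generating function gives
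\begin{equation}\label{moments}
\E\, w_x(t,\theta_t)=1,\qquad
\E\, w_x(t,\theta_t)\,w_y(t,\theta_t)=e^{t\inner xy}\le e^t
\qquad (x,y\in B).
\end{equation}

We need two standard computations, both of which are carried out in the Appendix. The first compares the tilted means of two measures.

\begin{proposition}\label{prop:heat}
Let $\mu$ and $\rho$ be probability measures on $B$ with $\rho\le\mu/\eps$, and let $\kappa>0$. Set
$$
H=Z_\rho^{1+\kappa}Z_\mu^{-\kappa},\qquad \Phi(t)=\E\,H(t,\theta_t).
$$
Then $H\le\eps^{-\kappa}Z_\rho$, $\ 1=\Phi(0)\le\Phi(t)\le\eps^{-\kappa}$, and
\begin{equation}\label{heat}
\Phi'(t)=\frac{\kappa(1+\kappa)}2\;\E\big[(H\,\|m_\rho-m_\mu\|^2)(t,\theta_t)\big].
\end{equation}
\end{proposition}

The second is the usual second-moment bound for self-normalized importance sampling (see, e.g., \cite{APSS}).

\begin{proposition}\label{prop:sample}
Fix $(t,\theta)$ and $0<\delta\le1$, and let $S$ consist of $s$ independent samples from $\rho$. Then
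$$
\Pr\big\{\dist(m_\rho,\conv S)>\delta/2\big\}\le\frac{68\,\chi_\rho}{s\,\delta^2}\,.
$$
\end{proposition}


\section{Tilting-Based Nets} \label{sec:3}

We first show that the mean of a random tilt has a fair chance of being close to any given convex set of large measure. We then replace the convex set by a sample of bounded size, which lets us treat all the sets at once.

Throughout this section, fix $0<\eps\le\frac12$, $0<\delta\le1$ and a probability measure $\mu$ on $B$. Set
\begin{equation}\label{param}
L=\ln\frac1\eps,\qquad \kappa=\frac4\delta,\qquad T=\frac{8L}\delta,\qquad
R=16\,e^T\eps^{-2\kappa}=16\,\eps^{-16/\delta},\qquad
s=\Big\lceil\frac{272R}{\delta^2}\Big\rceil .
\end{equation}
Let $\Gamma$ be the law of the pair $(t,\theta)$, where $t$ is uniform on $[0,T]$ and, given $t$, the vector $\theta$ is distributed as $\theta_t$. Let $\nu$ be the law of $m_\mu(t,\theta)$ under $\Gamma$. The net will be a sample from $\nu$.

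\subsection{Matching the Tilted Means}

Let $C$ be a closed convex set with $\mu(C)\ge\eps$, and let $\rho$ be $\mu$ conditioned on $C$, so that $\rho\le\mu/\eps$. The point $m_\rho$ lies in $C$, but it depends on $C$. The point $m_\mu$ does not. We look for tilts at which the two nearly agree and $\rho$ is not too concentrated.

Such tilts may be rare under $\Gamma$. To find them, we bias $\Gamma$ by the density $H/\Phi$, which steers $\theta$ toward large values of $Z_\rho/Z_\mu$. Since this ratio is at most $1/\eps$, the gradient $m_\rho-m_\mu$ of its logarithm turns out to be small on average.

\begin{lemma}\label{lemma:match}
The set
$$
A=\big\{(t,\theta):\ \|m_\rho-m_\mu\|\le\delta/2,\ \ \chi_\rho\le R\big\}
$$
satisfies $\Gamma(A)\ge4/R$.
\end{lemma}
\proof
Define measures $Q$ and $\Pi$ by
$$
dQ=Z_\rho\,d\Gamma,\qquad d\Pi=\frac{H(t,\theta)}{\Phi(t)}\,d\Gamma .
$$
Both are probability measures, by \eqref{moments} and the definition of $\Phi$. Proposition \ref{prop:heat} gives $H\le\eps^{-\kappa}Z_\rho$ and $\Phi\ge1$, hence
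\begin{equation}\label{dom}
\Pi\le\eps^{-\kappa}Q .
\end{equation}

We first bound the distance between the means. Dividing \eqref{heat} by $\Phi(t)$ and averaging over $t\in[0,T]$,
$$
\int\|m_\rho-m_\mu\|^2\,d\Pi=\frac{2\ln\Phi(T)}{\kappa(1+\kappa)T}\le\frac{2L}{\kappa T}=\frac{\delta^2}{16}.
$$
By Markov's inequality, $\Pi\{\|m_\rho-m_\mu\|>\delta/2\}\le\frac14$.

Next let $V=\int w_x^2\,d\rho(x)$, so that $\int V\,d\Gamma\le e^T$ by \eqref{moments}. On the event $\{\chi_\rho>R\}$ we have $Z_\rho<\sqrt{V/R}$. Therefore
$$
Q\{\chi_\rho>R\}\le\int\sqrt{V/R}\;d\Gamma\le\sqrt{e^T/R}=\frac{\eps^\kappa}4 ,
$$
and \eqref{dom} yields $\Pi\{\chi_\rho>R\}\le\frac14$.

Thus $\Pi(A)\ge\frac12$, and $Q(A)\ge\eps^\kappa/2$ by \eqref{dom}. Finally, \eqref{moments} gives $\int Z_\rho^2\,d\Gamma\le e^T$. By the Cauchy--Schwarz inequality,
$$
\Gamma(A)\ge\frac{Q(A)^2}{\int Z_\rho^2\,d\Gamma}\ge\frac{\eps^{2\kappa}e^{-T}}4=\frac4R .
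$$
\qed

\subsection{From Convex Sets to Samples}

Lemma \ref{lemma:match} shows that $\nu(C^\delta)$ is not too small. This alone does not produce a net, since a convex set may be chosen to avoid a given sample from $\nu$. The bound on $\chi_\rho$ gives more: the same conclusion holds for the convex hull of $s$ random points of $C$.

Call a tuple $S\in B^s$ {\em rich} if
$$
\nu\big((\conv S)^\delta\big)\ge 2/R .
$$
This is a Borel condition on $S$, and it makes no reference to $C$.

\begin{lemma}\label{lemma:rich}
For every closed convex set $C$ with $\mu(C)\ge\eps$, the rich tuples with all entries in $C$ have $\mu^{\otimes s}$-measure at least $\eps^s/2$.
\end{lemma}
\proof
Let $\rho$ and $A$ be as above, and draw $S$ from $\rho^{\otimes s}$. Let $A_S$ be the set of pairs $(t,\theta)\in A$ for which $\dist(m_\rho,\conv S)>\delta/2$. By Proposition \ref{prop:sample}, each fixed pair in $A$ belongs to $A_S$ with probability at most $68R/(s\delta^2)\le\frac14$. Fubini's theorem gives $\E\,\Gamma(A_S)\le\Gamma(A)/4$. Hence, with probability at least $\frac12$,
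$$
\Gamma(A\setminus A_S)\ge\Gamma(A)/2\ge2/R .
$$
On $A\setminus A_S$ we have $\dist(m_\mu,\conv S)\le\delta$ by the triangle inequality. So $S$ is rich with probability at least $\frac12$. The claim follows because the restriction of $\mu^{\otimes s}$ to tuples with all entries in $C$ equals $\mu(C)^s\rho^{\otimes s}$.
\qed

\subsection{The Algorithm}

Every set that we have to approach now contains rich tuples of total measure at least $\eps^s/2$. It therefore suffices to leave a smaller measure of rich tuples unpierced. Each sample from $\nu$ pierces a fraction $2/R$ of them in expectation, so on the order of $Rs\ln(1/\eps)$ samples are enough.

\begin{algorithm}[Weak Net by Random Tilting]\ \\
\label{Alg1}
Given: a probability measure $\mu$ on $B$, and $\eps,\delta$. With the parameters in \eqref{param}, let $M=\lceil RsL\rceil$.

Repeat independently for $i=1,\dots,M$:
\begin{itemize}
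\item[1.] Draw $t$ uniformly from $[0,T]$.
\item[2.] Draw a centered Gaussian vector $\theta$ with covariance $tI$.
\item[3.] Add the tilted mean $m_\mu(t,\theta)$ to $F$.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $0<\eps\le\frac12$ and $0<\delta\le1$. With probability at least $1-2\eps^s$, the output $F$ of Algorithm \ref{Alg1} is an $(\eps,\delta)$-net for $\mu$. Moreover, $M\le\eps^{-50/\delta}$. In particular,
$$
N(\eps,\delta)\le\eps^{-50/\delta}.
$$
\end{theorem}
\proof
Let $U$ be the $\mu^{\otimes s}$-measure of the rich tuples $S$ for which $F\cap(\conv S)^\delta=\emptyset$. A fixed rich tuple has this property with probability at most
$$
(1-2/R)^M\le e^{-2sL}=\eps^{2s}.
$$
Hence $\E\,U\le\eps^{2s}$, and $U<\eps^s/2$ with probability at least $1-2\eps^s$.

Suppose that $U<\eps^s/2$, and let $C$ be any closed convex set with $\mu(C)\ge\eps$. By Lemma \ref{lemma:rich}, some rich tuple $S$ with entries in $C$ satisfies $F\cap(\conv S)^\delta\ne\emptyset$. Since $\conv S\subset C$, the set $F$ meets $C^\delta$.

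As for the size,
$$
M\le\frac{274\,R^2L}{\delta^2}\le2^{17}\,\frac L{\delta^2}\;\eps^{-32/\delta}.
$$
Here $2^{17}\le\eps^{-17/\delta}$. Also, with $z=L/\delta$, we have $L/\delta^2=z^2/L\le z^2/\ln2\le e^z=\eps^{-1/\delta}$. Multiplying these bounds gives $M\le\eps^{-50/\delta}$.
\qed

When $\mu$ is supported on $n$ points, each point of the net is a weighted average of them and takes $O(nd)$ operations to compute.

\begin{remark}[The exponent]
The proof of Lemma \ref{lemma:match} requires $\kappa T$ to be of order $L/\delta^2$. The size of the net is governed by $T+\kappa L$. With constant $\kappa$ this is of order $L/\delta^2$, as in the earlier bounds. Balancing the two terms gives $L/\delta$.
\end{remark}


\section{Optimality and the $(p,q)$-Theorem} \label{sec:4}

We next show that the exponent in Theorem \ref{thm:upper} has the right order, and then apply both bounds to the piercing of families of convex sets.

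\subsection{A Matching Lower Bound}

Given a small candidate net, we construct a convex set that avoids it. Points far from the origin are cut off one at a time, each at a small cost in measure. Points near the origin are cut off together, by a single random half-space.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le\frac1{22}$ and $0<\delta\le\frac12$. There are a dimension $d$ and a finite set $P\subset B$ such that every $(\eps,\delta)$-net for the uniform measure on $P$ has at least $\eps^{-1/(3000\,\delta)}$ points.
\end{theorem}
\proof
We use two examples. The first consists of $\lfloor1/\eps\rfloor$ orthonormal vectors. Each has measure at least $\eps$, and their pairwise distances exceed $2\delta$. Any net thus has at least $\lfloor1/\eps\rfloor\ge\eps^{-1/2}$ points. This proves the claim for $\delta>\frac16$.

Assume now that $\delta\le\frac16$, and let $L=\ln(1/\eps)$. Set
$$
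k=\Big\lfloor\frac{\ln(1/(2\eps))}{\ln11}\Big\rfloor,\qquad
\ell=\Big\lfloor\frac1{36\,\delta^2}\Big\rfloor,\qquad
d=k\ell,\qquad \tau=\frac1{2\sqrt\ell},\qquad \eta=e^{-d\tau/8}.
$$
Then $k,\ell\ge1$ and $3\delta\le\tau\le\frac12$. The second example is the cube $P=\{\pm1/\sqrt d\}^d$, with its uniform measure $\mu$.

We need two tail bounds. By Hoeffding's inequality, for $z\ne0$ and $u>0$,
\begin{equation}\label{hoeffding}
\mu\{x:\inner xz\ge u\}\le\exp\Big(-\frac{d\,u^2}{2\|z\|^2}\Big).
\end{equation}
In the other direction, let $\xi$ be a sum of $\ell$ independent random signs. Since $\E\xi^2=\ell$ and $\E\xi^4\le3\ell^2$, the Paley--Zygmund inequality gives $\Pr\{\xi^2\ge\ell/4\}\ge\frac3{16}$. By symmetry, $\Pr\{\xi\ge\sqrt\ell/2\}\ge\frac3{32}>\frac1{11}$. For a fixed $v\in P$ and uniform $x\in P$, the quantity $d\inner xv$ is a sum of $k$ independent copies of $\xi$. Hence
\begin{equation}\label{cap}
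\mu\{x:\inner xv\ge\tau\}\ge11^{-k}\ge2\eps\qquad\text{for all } v\in P .
\end{equation}

Let $F\subset\reals^d$ satisfy $|F|\le\eps/\eta$. Call $f\in F$ {\em inner} if $\|f\|\le\sqrt\tau$, and {\em outer} otherwise. By \eqref{hoeffding}, a uniform $v\in P$ satisfies $\inner vf\ge\tau/2$ with probability at most $\eta$ for each inner $f$. As $|F|\eta<1$, we may fix $v\in P$ such that $\inner vf<\tau/2$ for all inner $f$. Define the closed convex set
$$
C=\Big\{x:\ \inner xv\ge\tau,\quad \inner x{f/\|f\|}\le\sqrt\tau/2\ \text{ for all outer } f\Big\}.
$$
By \eqref{hoeffding}, each outer constraint removes measure at most $\eta$. Together with \eqref{cap}, this gives $\mu(C)\ge2\eps-|F|\eta\ge\eps$.

The unit vector $v$ shows that each inner point is at distance at least $\tau/2$ from $C$. The unit vector $f/\|f\|$ shows that an outer point $f$ is at distance at least $\sqrt\tau/2\ge\tau/2$ from $C$. Since $\tau/2>\delta$, the set $F$ is not a net.

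It remains to evaluate $\eps/\eta$. We have $L<\ln2+(k+1)\ln11\le6k$ and $\sqrt\ell\ge1/(9\delta)$, so that
$$
\frac{d\tau}8=\frac{k\sqrt\ell}{16}\ge\frac L{864\,\delta}.
$$
The cube therefore requires at least $\eps^{1-1/(864\delta)}$ points. If $n_*$ is the larger of the least net sizes in the two examples, then
$$
n_*^3\ge\big(\eps^{-1/2}\big)^2\,\eps^{1-1/(864\delta)}=\eps^{-1/(864\delta)},
$$
which proves the claim.
\qed

Theorems \ref{thm:upper} and \ref{thm:lower} together give \eqref{main}.

\subsection{A $(p,q)$-Theorem without Dimension}

Let $K_1,\dots,K_n$ be nonempty closed convex subsets of $B$, with repetitions allowed. The family has the {\em $(p,q)$-property} if, among any $p$ of its members, some $q$ have a common point. A set {\em $\delta$-pierces} the family if it meets every $K_j^\delta$.

We follow the scheme of Alon and Kleitman \cite{AK}, in which a fractional Helly statement and minimax duality reduce piercing to weak nets. For $I\subset\{1,\dots,n\}$ with $\bigcap_{i\in I}K_i\ne\emptyset$, let $x_I$ be the point of least norm in this intersection, with $x_\emptyset=0$. Let $X\subset B$ be the finite set of all these points. The following lemma is a standard projection argument; compare the dimension-free Helly theorem in \cite{ABMT}.

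\begin{lemma}\label{lemma:compress}
If the sets $K_j$, $j\in J$, have a common point, then there is $I\subset J$ with $|I|\le4/\delta^2$ such that $x_I\in K_j^{\delta/2}$ for all $j\in J$.
\end{lemma}
\proof
Start with $I=\emptyset$. As long as $\dist(x_I,K_j)>\delta/2$ for some $j\in J$, replace $I$ by $I'=I\cup\{j\}$. The minimality of $x_I$ gives $\inner{x_I}{x_{I'}-x_I}\ge0$. Hence
$$
\|x_{I'}\|^2\ge\|x_I\|^2+\|x_{I'}-x_I\|^2>\|x_I\|^2+\delta^2/4 .
$$
All these points lie in $B$, so there are at most $4/\delta^2$ steps.
\qed

\begin{theorem}\label{thm:pq}
Let $0<\delta\le\frac12$, and let $p\ge q\ge8/\delta^2$ be integers. In any dimension, a family as above with the $(p,q)$-property can be $\delta$-pierced by at most
$$
2p+(11p/q)^{200/\delta}
$$
points. If $p\ge22q$, there are such families that require at least
$\max\big\{p-q,\ (p/q)^{1/(3000\,\delta)}\big\}$ points.
\end{theorem}
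\proof
For the upper bound we may assume that $n\ge2p$. Let $\beta=(q/(11p))^2$, and let $\Lambda$ be the set of probability vectors $\lambda\in\reals^n$ whose entries are at most $1/(2p)$. We claim that for each $\lambda\in\Lambda$ there is $x\in X$ with
\begin{equation}\label{fractional}
\lambda\{j:\ x\in K_j^{\delta/2}\}\ge\beta .
\end{equation}

Suppose that this fails for some $\lambda$. Draw $p$ distinct indices one after another, each time with probability proportional to $\lambda$ among the indices not yet drawn. The undrawn indices always have total weight at least $\frac12$. So, given the past, index $j$ is drawn with probability at most $2\lambda_j$. It follows that $q$ prescribed draws yield prescribed indices $j_1,\dots,j_q$ with probability at most $2^q\lambda_{j_1}\cdots\lambda_{j_q}$.

By the $(p,q)$-property and Lemma \ref{lemma:compress}, the following always occurs. There are $q$ draws, and a subset of at most $q/2$ of them with index set $I$, such that $x_I$ is defined and lies in $K_j^{\delta/2}$ for each index $j$ among the $q$ draws. For a fixed choice of the draws and of the subset, we sum the preceding bound first over the indices outside the subset. Since \eqref{fractional} fails for every $x_I$, the probability of this event is at most $2^q\beta^{q/2}$. A union bound now gives
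$$
1\le\binom pq\,2^q\cdot2^q\beta^{q/2}\le\Big(\frac{4ep\sqrt\beta}q\Big)^q=\Big(\frac{4e}{11}\Big)^q<1 .
$$
This contradiction proves \eqref{fractional}.

By the minimax theorem, there is a probability measure $\mu$ on $X$ such that $\sum_j\lambda_j\,\mu(K_j^{\delta/2})\ge\beta$ for all $\lambda\in\Lambda$. Fewer than $2p$ indices can then have $\mu(K_j^{\delta/2})<\beta$, as the uniform vector on $2p$ such indices would belong to $\Lambda$. We pierce these exceptional sets individually. For every other index, $K_j^{\delta/2}$ is a closed convex set of measure at least $\beta$. Any $(\beta,\delta/2)$-net for $\mu$ thus meets $K_j^\delta$. By Theorem \ref{thm:upper}, there is such a net of size at most $\beta^{-100/\delta}=(11p/q)^{200/\delta}$.

For the lower bound, take $\eps=q/p$ and the set $P$ from Theorem \ref{thm:lower}. Consider the sets $\conv Y$ with $Y\subset P$ and $|Y|\ge\eps|P|$, each repeated $p$ times. By averaging, among any $p$ of them some point of $P$ lies in at least $\eps p=q$. A set that $\delta$-pierces this family is an $(\eps,\delta)$-net, so it has at least $(p/q)^{1/(3000\delta)}$ points. Finally, $p-q$ orthonormal singletons together with $q$ copies of $\{0\}$ have the $(p,q)$-property and require at least $p-q$ points.
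\qed

The assumption on $q$ cannot be weakened by more than a constant factor. Among the sets $\{x\in B:x_i\ge1/\sqrt q\}$, $1\le i\le d$, any $q$ have a common point. If $\delta\le1/(2\sqrt q)$, a point of $B$ is within distance $\delta$ of at most $4q$ of them. Since piercing points may be projected onto $B$, the number of points needed grows with $d$.

We have not tried to optimize the constants in \eqref{main}, and we do not know whether $\delta\ln N(\eps,\delta)/\ln(1/\eps)$ has a limit as $\eps$ and $\delta$ tend to zero. The proof of Proposition \ref{prop:heat} relies on the Euclidean structure, so the optimal exponent in other normed spaces is not settled here. Nor do our results determine the dependence on $d$ for exact weak nets, where $\delta=0$.


\appendix
\section*{Appendix}

{\bf Proof of Proposition \ref{prop:heat}:\ \ }
Since $\rho\le\mu/\eps$, we have $Z_\rho\le Z_\mu/\eps$, and so
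$$
H=Z_\rho\,(Z_\rho/Z_\mu)^\kappa\le\eps^{-\kappa}Z_\rho .
$$
By \eqref{moments}, $\Phi(t)\le\eps^{-\kappa}$. Also, $\Phi(0)=H(0,0)=1$.

Let $\mathcal D=\partial_t+\frac12\Delta_\theta$. Each weight satisfies $\mathcal Dw_x=0$, hence $\mathcal DZ_\rho=\mathcal DZ_\mu=0$. For any smooth positive function $G$,
$$
\frac{\mathcal DG}{G}=\mathcal D\ln G+\tfrac12\|\nabla_\theta\ln G\|^2 .
$$
Applying this to $Z_\rho$ and $Z_\mu$ gives $\mathcal D\ln Z_\rho=-\frac12\|m_\rho\|^2$ and $\mathcal D\ln Z_\mu=-\frac12\|m_\mu\|^2$. Applying it to $H$ then gives
\begin{align*}
\frac{2\,\mathcal DH}{H}
&=-(1+\kappa)\|m_\rho\|^2+\kappa\|m_\mu\|^2+\|(1+\kappa)m_\rho-\kappa m_\mu\|^2\\
&=\kappa(1+\kappa)\,\|m_\rho-m_\mu\|^2 .
\end{align*}

The first and second derivatives of $\ln Z_\rho$ and $\ln Z_\mu$ are bounded, because both measures are supported in $B$. Moreover, $H\le\eps^{-\kappa}e^{\|\theta\|}$. Thus $H$ and its derivatives up to second order are $O(e^{\|\theta\|})$. We may therefore realize $\theta_t$ as a standard Brownian motion, apply It\^o's formula and take expectations. This yields $\Phi'(t)=\E\,(\mathcal DH)(t,\theta_t)$, which is \eqref{heat}. In particular $\Phi$ is nondecreasing, so $\Phi(t)\ge1$.
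\qed

\noindent{\bf Proof of Proposition \ref{prop:sample}:\ \ }
Write $S=(X_1,\dots,X_s)$ and $\omega_i=w_{X_i}/Z_\rho>0$. Then
$$
\E\,\omega_i=1,\qquad \E\,\omega_i^2=\chi_\rho,\qquad \E\,\omega_i(X_i-m_\rho)=0 .
$$
Set
$$
a=\frac1s\sum_{i=1}^s\omega_i,\qquad b=\frac1s\sum_{i=1}^s\omega_i(X_i-m_\rho).
$$
The point $m_\rho+b/a=\sum_i\omega_iX_i/\sum_i\omega_i$ belongs to $\conv S$.

By independence and the bound $\|X_i-m_\rho\|\le2$, we have ${\rm Var}(a)\le\chi_\rho/s$ and $\E\|b\|^2\le4\chi_\rho/s$. Chebyshev's inequality gives
$$
\Pr\{a<\tfrac12\}\le\frac{4\chi_\rho}s,\qquad
\Pr\{\|b\|>\delta/4\}\le\frac{64\,\chi_\rho}{s\,\delta^2}.
$$
Outside these two events, $\dist(m_\rho,\conv S)\le\|b\|/a\le\delta/2$. Since $\delta\le1$, the two probabilities sum to at most $68\chi_\rho/(s\delta^2)$.
\qed

\end{document}
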